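\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm,booktabs,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\PL}{\textup{\textsc{PL}}}
\newcommand{\IIP}{\textup{\textsc{IIP}}}

\title{A One-Page Lower Bound for Point--Line Incidence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In the \emph{Point--Line Incidence} problem, two players test whether $y=ax+b$, where one holds the $n$-bit integers $x,y$ and the other holds $a,b$. G\"o\"os, Harms, Richter, and Sofronova (2026) proved a tight $\Omega(\log n)$ lower bound on its randomised communication complexity, using the circle method and the Siegel--Walfisz theorem. We prove the same theorem with one application of Cauchy--Schwarz and one telescoping sum.
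\end{abstract}

\tableofcontents

\section{Introduction}

Alice holds a point $(x,y)$ and Bob holds a line $(a,b)$, where all four numbers are $n$-bit integers. How much must they say to each other to learn whether
\[
y=ax+b\,?
\]
This is the \textsc{Point--Line Incidence} problem ($\PL$). Cheung, Hatami, Hosseini, and Shirley~\cite{CHHS23} conjectured that a constant number of bits is not enough, even with shared randomness. G\"o\"os, Harms, Richter, and Sofronova~\cite{GHRS26} settled the conjecture with the following theorem, for which we give a short new proof.

\begin{theorem}[\cite{GHRS26}]\label{thm:main}
Every public-coin protocol that solves $\PL$ with error at most $1/3$ communicates $\Omega(\log n)$ bits.
\end{theorem}

The bound cannot be improved, because testing the equation modulo a small random prime costs $O(\log n)$ bits~\cite{CLV19}.

\paragraph{Techniques.}
We keep the plan of~\cite{GHRS26}: use the discrepancy method to show that a point \emph{on} a line is hard to tell from a point at vertical distance $d=Q!$ from it. They draw the slope from the primes up to a bound exponential in $Q$, and split Alice's set into a structured and a pseudorandom part by Fourier analysis. We draw the slope from $\{1,\ldots,Q\}$. Then $d$ is divisible by the difference of any two distinct slopes, and the analysis reduces to the following observation.

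\begin{center}
\begin{minipage}{0.33\textwidth}
\centering
\begin{tikzpicture}[scale=0.38]
\draw[gray!35,very thin] (0,0) grid (9,10);
\draw[thick] (0,1) -- (9,10) node[above] {$\ell$};
\draw[blue,thick] (3.667,0) -- (7,10) node[above] {$\ell'$};
\draw[blue,thick,dashed] (1.667,0) -- (5,10);
\draw[->] (4,1) -- (4,7);
\node at (3.55,3) {\small $d$};
\fill (6,7) circle (6pt) node[below right] {\small $+1$};
\fill (3,4) circle (6pt) node[above left] {\small $-1$};
\end{tikzpicture}
\end{minipage}
\begin{minipage}{0.58\textwidth}
\itshape
Let $\ell,\ell'$ be lines with distinct slopes $a,a'\in\{1,\ldots,Q\}$. Raising $\ell'$ by $d$ moves its crossing with $\ell$ horizontally by the integer $d/(a-a')$. So the old crossing is a lattice point if and only if the new one is.
\end{minipage}
\end{center}

\noindent
When the two crossings are counted with opposite signs, they cancel, except near the edge of the grid. This makes the contributions of different slopes almost orthogonal, and Cauchy--Schwarz finishes the proof. Table~\ref{tab} compares the two arguments.

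\begin{table}[t]
\centering
\begin{tabular}{lll}
\toprule
 & \bf Proof in \cite{GHRS26} & \bf This paper\\
\midrule
Slopes & primes up to $e^{\Theta(Q)}$ & $1,\ldots,Q$\\
Main step & major and minor arcs in $\Z_N^2$ & Cauchy--Schwarz, telescoping\\
Number theory & Siegel--Walfisz, totient estimate & $1,\ldots,Q$ divide $Q!$\\
Discrepancy & $O(n^{-0.1})$ & $O(n^{-1/4})$\\
Range for $\IIP^k_n$ & $3\le k\le n^{\epsilon}$ & $3\le k\le n/\log n$\\
\bottomrule
\end{tabular}
\caption{Ingredients and outcomes of the two proofs.}
\label{tab}
\end{table}

\subsection{Consequences for Integer Inner Product}

The problem $\IIP^k_n$ asks whether Alice's vector and Bob's vector, each made of $k$ signed $n$-bit integers, are orthogonal. It has a protocol of cost $O(k\log n)$~\cite{CLV19}. In~\cite{GHRS26}, a matching lower bound is derived for $k\le n^\epsilon$, with $\epsilon>0$ a small constant, from a composition lemma of~\cite{GJPW18}. Our argument applies to hyperplanes directly, so it needs no composition lemma, and it covers more values of $k$.

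\begin{corollary}\label{cor:iip}
For $3\le k\le n/\log n$, every public-coin protocol that solves $\IIP^k_n$ with error at most $1/3$ communicates $\Omega(k\log n)$ bits.
\end{corollary}

\subsection{Related Work}

\paragraph{Second-moment arguments.}
Bounding discrepancy through orthogonality is the classical method behind Lindsey's lemma and the lower bound for inner product modulo~$2$~\cite{CG88}. The closest relative of our main lemma is the theorem of Vinh~\cite{Vin11} that a set $A$ of points and a set $B$ of lines in $\mathbb{F}_q^2$ have $|A||B|/q\pm\sqrt{q|A||B|}$ incidences. Murphy and Petridis~\cite{MP16} reproved that theorem by Cauchy--Schwarz and a second-moment count, and our calculation has the same shape. Over the integers, incidences are biased modulo small numbers, so the main term $|A||B|/q$ is not available. We use the shifted incidence count in its place. Our points and lines form a lopsided grid, as in Elekes's extremal example for the Szemer\'edi--Trotter theorem~\cite{Ele02}.

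\paragraph{Other arrangements.}
Goh and Hatami~\cite{GH26} found real point--line arrangements, built from algebraic integers, that have many incidences and yet admit constant-cost protocols. Adibelli and Tomon~\cite{AT26} extended the construction to hyperplanes. A proof of Theorem~\ref{thm:main} therefore has to use more about the integer grid than its number of incidences. Ours uses that the slope differences have a common multiple much smaller than the width of the grid. We know of no earlier proof of Theorem~\ref{thm:main} other than the one in~\cite{GHRS26}.

\section{Proof Overview}\label{sec:overview}

We write $[m]\coloneqq\{1,\ldots,m\}$ and take logarithms to base $2$. Assume that $n$ is large, and set
\[
Q\coloneqq\lfloor\sqrt n\rfloor,\qquad d\coloneqq Q!,\qquad M\coloneqq Qd.
\]
Choose $\bm x\in[M]$, $\bm a\in[Q]$, and $\bm b\in[QM]$ uniformly and independently. Bob receives the line $(\bm a,\bm b)$, and Alice receives one of two points:
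\begin{itemize}
\item[$-$] in the distribution $\cD_1$, the point $(\bm x,\ \bm a\bm x+\bm b)$, which is on Bob's line;
\item[$-$] in the distribution $\cD_0$, the point $(\bm x,\ \bm a\bm x+\bm b+d)$, which is not.
\end{itemize}
All these numbers are positive and at most $3QM=2^{O(\sqrt n\log n)}<2^n$. Hence $\cD_i$ is supported on $\PL^{-1}(i)$, whether or not negative inputs are allowed.

Our aim is to show that the two distributions give almost the same mass to every rectangle $A\times B$. These masses are proportional to incidence counts. For a set $A$ of points, a set $B$ of lines, and $t\in\Z$, let
\[
I_t(A,B)\coloneqq\big|\big\{((x,y),(a,b))\in A\times B:\ y=ax+b+t\big\}\big|.
\]

\begin{lemma}[Shift Lemma]\label{lem:shift}
For all finite sets $A\subseteq[M]\times\Z$ and $B\subseteq[Q]\times\Z$,
\[
|I_0(A,B)-I_d(A,B)|\le 2\sqrt{M|A||B|}.
\]
\end{lemma}

We prove the lemma in Section~\ref{sec:shift} and deduce Theorem~\ref{thm:main} from it in Section~\ref{sec:pl}.

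\section{Proof of Shift Lemma}\label{sec:shift}

For $a\in[Q]$ and $b\in\Z$, define
\[
g_a(b)\coloneqq\One_B(a,b)-\One_B(a,b-d).
\]
A point $(x,y)$ lies on the line $(a,b)$ when $b=y-ax$, and it lies $d$ above that line when $b=y-ax-d$. Therefore
\[
\Delta\coloneqq I_0(A,B)-I_d(A,B)=\sum_{(x,y)\in A}\ \sum_{a\in[Q]}g_a(y-ax).
\]
Apply Cauchy--Schwarz to the sum over $A$, and then enlarge $A$ to the whole strip $[M]\times\Z$. As $B$ is finite, only finitely many terms below are nonzero.
\begin{align}
\Delta^2
&\le|A|\sum_{x\in[M]}\sum_{y\in\Z}\Big(\sum_{a\in[Q]}g_a(y-ax)\Big)^2\notag\\
&=|A|\sum_{a\in[Q]}\sum_{b\in\Z}g_a(b)\sum_{a'\in[Q]}\ \underbrace{\sum_{x\in[M]}g_{a'}\big(b+(a-a')x\big)}_{(*)}.\label{eq:cs}
\end{align}
For the second line we expanded the square and substituted $b=y-ax$. If $a'=a$, then $(*)$ has absolute value at most $M$, since $|g_a|\le1$. If $a'\ne a$, then $(*)$ is much smaller:

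\begin{claim}\label{clm:tel}
For all $a'\in[Q]$ and $b,q\in\Z$ with $1\le|q|\le Q$, we have $\big|\sum_{x\in[M]}g_{a'}(b+qx)\big|\le d$.
\end{claim}

So the sum over $a'$ in~\eqref{eq:cs} is at most $M+Qd=2M$ in absolute value. Also $\sum_{a,b}|g_a(b)|\le2|B|$ by the definition of $g_a$. Together these give $\Delta^2\le|A|\cdot2|B|\cdot2M$, which is the lemma.

\begin{proof}[Proof of Claim~\ref{clm:tel}]
Since $d=Q!$, the ratio $s\coloneqq d/q$ is an integer. Put $h(x)\coloneqq\One_B(a',b+qx)$. Then
\[
\sum_{x\in[M]}g_{a'}(b+qx)=\sum_{x\in[M]}\big(h(x)-h(x-s)\big).
\]
This sum telescopes, leaving $|s|$ terms with a plus sign and $|s|$ terms with a minus sign. As $h$ is $\{0,1\}$-valued, the total is at most $|s|\le d$ in absolute value.
\end{proof}

\section{Communication Lower Bounds}

We use the standard discrepancy method (see~\cite{RY20}) in the following form. As usual, the output of a protocol is determined by its transcript and the public coins.

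\begin{fact}\label{fact:disc}
Let $\cD_i$ be a distribution on $f^{-1}(i)$ for $i=0,1$, and suppose that $|\cD_1(R)-\cD_0(R)|\le\delta$ for every rectangle $R$. Then a public-coin protocol for $f$ with error at most $1/3$ has cost $c\ge\log(1/(3\delta))$.
\end{fact}

\begin{proof}
Once the coins are fixed, the accepted inputs are a disjoint union of at most $2^c$ rectangles. Averaging over the coins, the acceptance probabilities under $\cD_1$ and $\cD_0$ differ by at most $2^c\delta$. By correctness they differ by at least $1/3$.
\end{proof}

\subsection{Point--Line Incidence}\label{sec:pl}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\cD_0,\cD_1$ from Section~\ref{sec:overview} and let $A\times B$ be a rectangle. Discarding inputs that never occur, we may assume $A\subseteq[M]\times[3QM]$ and $B\subseteq[Q]\times[QM]$. There are $Q^2M^2$ equally likely triples $(\bm x,\bm a,\bm b)$. Of these, $I_0(A,B)$ produce an input in $A\times B$ under $\cD_1$, and $I_d(A,B)$ do so under $\cD_0$. By the Shift Lemma,
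\[
|\cD_1(A\times B)-\cD_0(A\times B)|
\le\frac{2\sqrt{M\cdot3QM^2\cdot Q^2M}}{Q^2M^2}
<\frac{4}{\sqrt Q}.
\]
Fact~\ref{fact:disc} now shows that every protocol has cost at least $\frac12\log Q-4=\Omega(\log n)$.
\end{proof}

\subsection{Integer Inner Product}

\begin{proof}[Proof of Corollary~\ref{cor:iip}]
We repeat the argument with vectors $x$ and $a$ of length $r\coloneqq k-2$, reading $ax$ as an inner product. The equation $y=ax+b$ says that $(x,y,1)$ and $(a,-1,b)$ are orthogonal, so it is an instance of $\IIP^k_n$. Keep $Q$ and $d$ as before, and now set $M\coloneqq Q^rd$ and $L\coloneqq rQM$.

Let $A\subseteq[M]^r\times\Z$ and $B\subseteq[Q]^r\times\Z$ be finite. Inequality~\eqref{eq:cs} holds as written, with $x$ ranging over $[M]^r$ and $a,a'$ over $[Q]^r$. If $a'=a$, then $(*)$ is at most $M^r$ in absolute value. Otherwise, choose $i$ with $a_i\ne a'_i$ and fix every coordinate of $x$ except $x_i$. The sum over $x_i$ telescopes exactly as in Claim~\ref{clm:tel}, with $q=a_i-a'_i$, so $(*)$ is at most $dM^{r-1}$ in absolute value. The sum over $a'$ is thus bounded by $M^r+Q^rdM^{r-1}=2M^r$, and
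\[
|I_0(A,B)-I_d(A,B)|\le2\sqrt{M^r|A||B|}.
\]

Define $\cD_0,\cD_1$ as before, from uniform $\bm x\in[M]^r$, $\bm a\in[Q]^r$, and $\bm b\in[L]$. Alice's input lies in $[M]^r\times[3L]$ and Bob's in $[Q]^r\times[L]$. These are $n$-bit numbers: $r\le n/\log n$ gives $Q^r\le2^{n/2}$, and hence $3L\le2^{n/2+o(n)}$. The two masses of any rectangle differ by at most
\[
\frac{2\sqrt{M^r\cdot3LM^r\cdot Q^rL}}{M^rQ^rL}<\frac{4}{Q^{r/2}}.
\]
By Fact~\ref{fact:disc}, every protocol has cost at least $\frac r2\log Q-4=\Omega(k\log n)$.
\end{proof}

\end{document}
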